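\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ergodic theorems without positivity]{Endpoint ergodic theorems for non-positive contractions on noncommutative $L_1$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L51, 47A35; Secondary 46L55, 42B25}
\keywords{Maximal ergodic inequality, weak type $(1,1)$, absolute contraction, obstacle problem, amenable semigroup}

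\begin{abstract}
We study Yeadon's weak type $(1,1)$ ergodic inequality when the positivity hypothesis is dropped. We first give a criterion for averages of a semigroup of arbitrary $L_1$--$L_\infty$ contractions of a semifinite von Neumann algebra to be of weak type $(1,1)$. For finitely many commuting contractions, it yields the maximal inequality and bilateral almost uniform convergence on $L_1$ for the Abel means and for the Ces\`aro averages along lacunary sequences. For a countable amenable semigroup, it yields the same conclusions along a subsequence of any two-sided Reiter sequence, and the subsequence does not depend on the representation. For the full sequence of Ces\`aro averages we obtain the maximal and individual theorems on $L\log L$; we do not decide whether they hold on $L_1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The ergodic theorem of Dunford and Schwartz \cite{DS} concerns a linear operator which contracts both $L_1$ and $L_\infty$. Its averages satisfy the weak type $(1,1)$ maximal inequality and converge almost everywhere on $L_1$. The operator need not be positive, because it is dominated by a positive contraction, its linear modulus \cite{CK}. Brunel \cite{Bru} obtained the corresponding result for several commuting operators.

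For von Neumann algebras, the subject began with the individual theorem of Lance \cite{Lan} and the weak type $(1,1)$ inequality of Yeadon \cite{Yea}. Junge and Xu \cite{JX} proved the $L_p$ maximal inequalities, and multiparameter versions can be found in \cite{JX,Ska,CL}. Later work treats actions of groups of polynomial growth \cite{HLW}, of amenable groups \cite{CW,CXZ}, and sparse random averages \cite{CLZ}. Very recently the maximal inequality was extended to all positive contractions of a single $L_p$-space \cite{Akc}.

All these noncommutative results assume that the operators are positive. This leaves open the problem of extending Yeadon's theorem to the class of operators considered by Dunford and Schwartz. The classical reduction is unavailable, since a contraction may have no positive majorant at all (Remark \ref{rk:modulus}). Weak type maximal inequalities for non-positive families are known for truncated singular integrals, starting with Hong, Lai and Xu \cite{HLX}, but there the proofs use the geometry of an underlying Euclidean space. We know of no earlier weak type $(1,1)$ ergodic inequality for a general non-positive contraction, for any method of averaging.

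In this paper we prove such inequalities, for one operator, for commuting operators and for amenable semigroups.

\medskip

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and write $L_p=L_p(\M,\tau)$. An \emph{absolute contraction} is a linear contraction $T$ of $L_1$ such that $\|Tx\|_\infty\le\|x\|_\infty$ for $x\in L_1\cap\M$. We assume neither positivity nor complete boundedness. A family $(U_i)$ of linear maps on $L_1$ is of \emph{weak type $(1,1)$} with constant $C$ if for all $f\in L_1$ and $\lambda>0$ there is a projection $q\in\M$ with
\[
\sup_i\|q(U_if)q\|_\infty\le\lambda\quad\text{and}\quad\tau(q^\perp)\le C\lambda^{-1}\|f\|_1.
\]

Let $S$ be a countable semigroup with identity $1_S$. A \emph{representation} of $S$ will mean a family $(T_s)_{s\in S}$ of absolute contractions with $T_{st}=T_sT_t$ and $T_{1_S}=\mathrm{id}$. For $k$ in the convolution algebra $\ell_1(S)$, put $k(T)=\sum_sk(s)T_s$. Our first theorem reduces the maximal inequality to a condition on scalar kernels.

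\begin{thm}\label{t1}
Let $\K\subset\ell_1(S)$. Suppose that there are a probability measure $\nu$ on $S$ with full support and constants $A,B>0$ such that every $k\in\K$ satisfies
\begin{equation}\label{crit}
\|k\|_{\ell_1}\le A\quad\text{and}\quad|k(s)-(k*\nu)(s)|\le B\nu(s)\quad\text{for all }s\ne1_S.
\end{equation}
Then, for every representation of $S$, the family $(k(T))_{k\in\K}$ is of weak type $(1,1)$ with constant $140(A+B)$.
\end{thm}

Now let $T_1,\dots,T_d$ be commuting absolute contractions. Write $T^m=T_1^{m_1}\cdots T_d^{m_d}$ for $m\in\N_0^d$, and let $Q_n=\{0,\dots,n-1\}^d$. The Ces\`aro averages and the Abel means are
\[
M_n=\frac1{n^d}\sum_{m\in Q_n}T^m,\qquad R_r=(1-r)^d\sum_{m\in\N_0^d}r^{m_1+\dots+m_d}\,T^m\quad(0\le r<1).
\]
Given $0<\alpha\le1/4$ and $K\ge1$, we call an infinite set $J\subset\N$ \emph{$(\alpha,K)$-thin} if
\begin{equation}\label{thin}
\sum_{x=0}^{R-1}\big(1+\dist(x,J)\big)^{-2\alpha}\le K^2R^{1-2\alpha}\quad\text{for all }R\in\N.
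\end{equation}
Every lacunary sequence is thin (Lemma \ref{l:thin}). Below, $F$ denotes the mean ergodic projection (Lemma \ref{l:mean}), and b.a.u.\ stands for bilaterally almost uniformly (Definition \ref{d:bau}).

\begin{thm}\label{t2}
Let $T_1,\dots,T_d$ be commuting absolute contractions and let $J$ be $(\alpha,K)$-thin.
\begin{itemize}
\item[(i)] The families $(R_r)_{0\le r<1}$ and $(M_n)_{n\in J}$ are of weak type $(1,1)$, with constants $C_d$ and $C_dK/\alpha$ respectively.
\item[(ii)] For $f\in L_1$ and $\lambda>0$ there is a projection $q$ with
\[
\sup_{n\ge1}\|q(M_nf)q\|_\infty\le\lambda\quad\text{and}\quad\tau(q^\perp)\le C_d\,\tau\Big(\frac{|f|}\lambda\log\Big(\mathrm e+\frac{|f|}\lambda\Big)\Big).
\]
\item[(iii)] Let $f\in L_1$. Then $R_rf\to Ff$ b.a.u.\ as $r\to1$, and $M_nf\to Ff$ b.a.u.\ as $n\to\infty$ in $J$. If also $\tau(|f|\log^+|f|)<\infty$, then the full sequence $M_nf$ converges b.a.u.\ to $Ff$.
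\end{itemize}
\end{thm}

For positive operators and $f\ge0$ one has $M_nf\le\mathrm e^dR_{1-1/n}f$, and $M_nf\le2^dM_{2^j}f$ when $2^{j-1}<n\le2^j$. So, up to the constant, each inequality in (i) contains Yeadon's inequality. Without positivity these comparisons fail, and our answer to the problem is not complete: \emph{we do not prove the weak type $(1,1)$ inequality for the full sequence $(M_n)_{n\ge1}$}. For that sequence we lose the logarithm in (ii); see Remark \ref{rk:open}.

\medskip

The criterion also applies to semigroups with no growth restriction. Let $\delta_s$ be the point mass at $s$. A sequence $(\mu_n)$ of probability measures on $S$ is a \emph{Reiter sequence} if
\[
\|\mu_n*\delta_s-\mu_n\|_{\ell_1}+\|\delta_s*\mu_n-\mu_n\|_{\ell_1}\to0\quad\text{for every }s\in S.
\]
Such a sequence exists exactly when $S$ is left and right amenable \cite{Day}. In a group, the uniform measures on a two-sided F\o lner sequence are an example.

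\begin{thm}\label{t3}
Every Reiter sequence on $S$ has a subsequence $(\omega_j)$ such that the following hold for every $(\M,\tau)$ and every representation of $S$.
\begin{itemize}
\item[(i)] $(\omega_j(T))_{j\ge1}$ is of weak type $(1,1)$ with an absolute constant.
\item[(ii)] $\omega_j(T)f\to Ff$ b.a.u.\ for every $f\in L_1$.
\end{itemize}
\end{thm}

For measure preserving actions of groups, a good subsequence is provided by Lindenstrauss's theorem \cite{Lin}. For trace preserving actions by automorphisms, good F\o lner sequences were constructed in \cite{CW}, and in \cite{CXZ} by domination with the averages of a Markov operator. In Theorem \ref{t3} the operators are neither positive nor invertible, and $S$ need not be cancellative.

\medskip

We now outline the proof of Theorem \ref{t1}. As in \cite{HLX}, the aim is to find a projection $e$ such that, after compression by $e$, all the averages of a bad function lie between $-G$ and $G$ for a single integrable operator $G$. A spectral projection of $G$ then gives the maximal inequality. In \cite{HLX} the bad function comes from a dyadic Calder\'on--Zygmund decomposition. Here there is no filtration, and we solve instead an obstacle problem for $P=\nu(T)$. Up to harmless terms this gives $f=b+(1-P)u$, where $b$ is bounded and $u$ has small support.

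Decompositions of this kind go back to Br\'ezis and Strauss \cite{BS}. Their use for weak type estimates, with a nonlocal operator, is due to Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{SS,BSD}. Truncation as a substitute for positivity appears in Chacon's vector-valued ergodic theorem \cite{Cha}. The point on which our argument rests is that $L_1$-contractivity alone gives
\[
\sum_s\nu(s)\|e(T_su)e\|_1\lesssim\|f\|_1,
\]
where $e$ is the complement of the left and right supports of $u$. Condition \eqref{crit} turns this sum into the majorant $G$. For the applications it remains to construct $\nu$. On $\N_0^d$ we use the iteration of Rubio de Francia \cite{RdF}. On amenable semigroups we use subordination, a device already present in \cite{DS,Bru}.

Section 2 contains the preliminaries. Theorem \ref{t1} is proved in Section 3. The maximal inequalities of Theorems \ref{t2} and \ref{t3} are proved in Sections 4 and 5, and the convergence statements in Section 6.

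\textbf{Notation.} We write $X\lesssim Y$ if $X\le CY$ with $C$ depending at most on $d$, unless a subscript indicates otherwise. The unit of $\ell_1(S)$ is denoted by $\delta$.

\section{Preliminaries}

\subsection{Noncommutative $L_p$-spaces}
We refer to \cite{FK,PX} for $L_p$-spaces and $\tau$-measurable operators. Inequalities between unbounded operators are understood in the algebra of $\tau$-measurable operators, whose positive cone is closed under convergence in measure. We write $\re y=(y+y^*)/2$, and $(x,y)=\re\tau(x^*y)$ for the real inner product of $L_2$.

\begin{lem}\label{l:corner}
Let $v\in\M$ be a partial isometry and $e$ a projection with $ev=ve=0$. Then for $y\in L_1$,
\[
\re\tau(v^*y)+\|eye\|_1\le\|y\|_1.
\]
\end{lem}

\begin{proof}
Let $eye=w|eye|$ be the polar decomposition, so that $w=ewe$. Then $v^*w=0$ and $wv^*=0$, hence $v+w$ is a partial isometry. The left-hand side equals $\re\tau((v+w)^*y)$.
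\end{proof}

\subsection{Majorants}
For $\tau$-measurable operators $y$ and $G=G^*$, we write
\[
y\prec G\quad\text{if}\quad\re(\zeta y)\le G\ \text{ for all }\zeta\in\mathbb C\text{ with }|\zeta|=1.
\]
This relation is additive and is preserved under compression by a projection. If $y\prec G$, then $cy\prec|c|G$ for scalars $c$. A bounded operator satisfies $y\prec\|y\|_\infty$. For $y\in L_1$ put
\[
[y]=\tfrac12(|y|+|y^*|),\quad\text{so that}\quad y\prec[y]\quad\text{and}\quad\tau([y])=\|y\|_1.
\]
The relation $y\prec[y]$ follows by expanding $z^*z\ge0$ for $z=|y|^{1/2}(1-\bar\zeta v^*)$, where $y=v|y|$.

\begin{lem}\label{l:cheb}
Let $e$ be a projection, $G\in L_1$ positive, and $c,\lambda>0$. Suppose that $ey_ie\prec e(c+G)e$ for all $i$. Then $q=e\wedge\chi_{[0,\lambda]}(G)$ satisfies
\[
\sup_i\|qy_iq\|_\infty\le2(c+\lambda)\quad\text{and}\quad\tau(q^\perp)\le\tau(e^\perp)+\tau(G)/\lambda.
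\]
\end{lem}

\begin{proof}
We have $qy_iq\prec c+\lambda$, so the real and imaginary parts of $qy_iq$ have norm at most $c+\lambda$. The trace estimate is Chebyshev's inequality.
\end{proof}

\subsection{Absolute contractions}
By interpolation, an absolute contraction also defines a contraction of $L_2$, and the two actions agree on $L_1\cap L_2$. Given a representation of $S$, the map $k\mapsto k(T)$ is a homomorphism, and $k(T)$ is an absolute contraction when $\|k\|_{\ell_1}\le1$.

\begin{lem}\label{l:mean}
The orthogonal projection of $L_2$ onto $\{x:T_sx=x\text{ for all }s\}$ defines an absolute contraction $F$, and $T_sF=F$ for all $s$. Let $\nu$ be a probability measure with full support and $P=\nu(T)$. Then for $g\in L_1\cap\M$ and $n\ge1$,
\begin{equation}\label{mean}
g=Fg+(1-P)w_n+h_n,
\end{equation}
where $w_n,h_n\in L_1\cap\M$, $\|(1-P)w_n\|_1\le2\|g\|_1$ and $\|h_n\|_2\to0$.
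\end{lem}

\begin{proof}
If $Px=x$ in $L_2$, then $\|x\|_2^2=\sum_s\nu(s)(T_sx,x)$, which forces $T_sx=x$ for all $s$. By von Neumann's theorem, $g_n=n^{-1}\sum_{l<n}P^lg$ therefore converges to $Fg$ in $L_2$. The norms of $L_1$ and $\M$ are lower semicontinuous under $L_2$-convergence, so $F$ extends from $L_1\cap\M$ to an absolute contraction. Finally take $h_n=g_n-Fg$ and $w_n=n^{-1}\sum_{l<n}\sum_{i<l}P^ig$, for which $(1-P)w_n=g-g_n$.
\end{proof}

For $h\in L_1\cap\M$ and $\lambda>0$ we shall use the splitting
\begin{equation}\label{split}
h=h'+h'',\quad h''=h\chi_{(\lambda,\infty)}(|h|),\quad\|h'\|_\infty\le\lambda,\quad\|h''\|_1\le\|h\|_2^2/\lambda.
\end{equation}

\begin{rk}\label{rk:modulus}
Let $\M=\ell_\infty^n\oplus\mathbb M_{2^n}$ and $c=(2n)^{-1/2}$. Give the matrix block its normalized trace, and each minimal projection $p_k$ of $\ell_\infty^n$ the trace $c$. Let $\gamma_1,\dots,\gamma_n\in\mathbb M_{2^n}$ be anticommuting selfadjoint unitaries, and put
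\[
T(a\oplus x)=0\oplus c\sum_ka_k\gamma_k.
\]
Since $\|\sum a_k\gamma_k\|_\infty^2\le2\sum|a_k|^2$, this is an absolute contraction. If $U$ is linear and $-Ux\le Tx\le Ux$ for all $x\ge0$, then the matrix block of $Up_k$ has trace at least $c$. Hence $\|U1\|_\infty\ge nc=\sqrt{n/2}$. The direct sum over $n$ is an absolute contraction with no positive majorant that is bounded for the operator norm.
\end{rk}

\section{Proof of Theorem \ref{t1}}

Throughout this section we fix a representation of $S$ and a probability measure $\nu$ with full support, and we put $P=\nu(T)$.

\subsection{The obstacle decomposition}
We begin with coboundaries.

\begin{lem}\label{l:obstacle}
Let $w\in L_1\cap\M$, $g=(1-P)w$ and $\lambda,\eta>0$. There are $b\in L_1\cap\M$, $u,r\in L_1$ and a projection $e$ such that
\[
g=b+(1-P)u+r,\qquad\|b\|_\infty\le\lambda,\qquad\|r\|_1\le\eta,\qquad eue=0,
\]
and
\begin{equation}\label{flux}
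\frac\lambda2\,\tau(e^\perp)+\sum_s\nu(s)\|e(T_su)e\|_1\le\|g\|_1.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: construction.} For $y\in L_2$ with polar decomposition $y=v_0|y|$, put
\[
\Theta(y)=v_0(|y|-\lambda)_+,\qquad\beta(y)=y-\Theta(y)=v_0\min(|y|,\lambda).
\]
The support of $\Theta(y)$ has finite trace, so $\Theta(y)\in L_1\cap L_2$. Moreover $\|\beta(y)\|_\infty\le\lambda$ and
\begin{equation}\label{norming}
(\Theta(y),\beta(y))=\lambda\|\Theta(y)\|_1.
\end{equation}
It follows that $(\Theta(y),\beta(y)-\beta(y'))\ge0$ for all $y,y'\in L_2$. Adding the same inequality with $y$ and $y'$ exchanged gives
\[
\|\Theta(y)-\Theta(y')\|_2^2\le(\Theta(y)-\Theta(y'),y-y').
\]
So $\Theta$ is $1$-Lipschitz on $L_2$.

For $\varepsilon>0$, the contraction principle provides $u\in L_2$ with
\[
(1+\varepsilon)u=\Theta(g+Pu).
\]
In particular $u\in L_1$. With $b=\beta(g+Pu)$ we obtain
\begin{equation}\label{obst}
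g=b+(1-P)u+\varepsilon u,
\end{equation}
and therefore $b\in L_1\cap\M$.

\emph{Step 2: the remainder.} Rewrite \eqref{obst} as $b+(1-P)(u-w)+\varepsilon u=0$ and take the inner product with $u-w$. The middle term is nonnegative because $P$ contracts $L_2$. By \eqref{norming}, $(b,u-w)\ge\lambda\|u\|_1-\lambda\|w\|_1$. Also $(u,u-w)\ge-\|w\|_2^2/4$. Hence
\[
\|u\|_1\le\|w\|_1+\frac{\varepsilon}{4\lambda}\|w\|_2^2.
\]
Fix $\varepsilon$ so small that $r=\varepsilon u$ satisfies $\|r\|_1\le\eta$.

\emph{Step 3: the projection.} Let $u=v|u|$ be the polar decomposition. With $y=g+Pu=v_0|y|$ and $p=\chi_{(\lambda,\infty)}(|y|)$ we have $v=v_0p$, and so $v^*b=\lambda p$. Put
\[
e=(v^*v\vee vv^*)^\perp.
\]
Then $ev=ve=0$, $eue=0$ and $\tau(e^\perp)\le2\tau(p)$. Multiplying \eqref{obst} by $v^*$ and taking traces, we find
\[
\re\tau(v^*g)=\lambda\tau(p)+\varepsilon\|u\|_1+\sum_s\nu(s)\big(\|u\|_1-\re\tau(v^*T_su)\big).
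\]
The left-hand side is at most $\|g\|_1$. Since $\|T_su\|_1\le\|u\|_1$, Lemma \ref{l:corner} gives
\[
\|u\|_1-\re\tau(v^*T_su)\ge\|e(T_su)e\|_1.
\]
This proves \eqref{flux}.
\end{proof}

\begin{prop}\label{p:dec}
Let $f\in L_1$ and $\lambda,\eta>0$. There are $z,u,r\in L_1$, $b\in L_1\cap\M$ and a projection $e$ such that $f=z+b+(1-P)u+r$ and
\begin{itemize}
\item[(i)] $T_sz=z$ for all $s$, and $\|z\|_1\le\|f\|_1$;
\item[(ii)] $\|b\|_\infty\le2\lambda$ and $\|r\|_1\le\eta$;
\item[(iii)] $eue=0$ and $\tau(e^\perp)\le4\|f\|_1/\lambda$;
\item[(iv)] $\sum_s\nu(s)\|e(T_su)e\|_1\le2\|f\|_1$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $N$ so that $g=f\chi_{[0,N]}(|f|)$ satisfies $\|f-g\|_1\le\eta/3$. Apply \eqref{mean} to $g$, with $n$ so large that $\|h_n\|_2^2\le\lambda\eta/3$, and split $h_n$ as in \eqref{split}. By Lemma \ref{l:obstacle}, write
\[
(1-P)w_n=b_0+(1-P)u+r_0\quad\text{with}\quad\|r_0\|_1\le\eta/3.
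\]
Take $z=Fg$, $b=b_0+h_n'$ and $r=(f-g)+h_n''+r_0$. Properties (iii) and (iv) follow from \eqref{flux}, since $\|(1-P)w_n\|_1\le2\|f\|_1$.
\end{proof}

\subsection{A common majorant}
The next statement is more precise than Theorem \ref{t1}. We shall need it in this form in Section 4.

\begin{prop}\label{p:major}
Suppose that $\K$ satisfies \eqref{crit}. For $f\in L_1$ and $\lambda>0$ there are a projection $e$ and a positive $G\in L_1$ such that
\[
\tau(e^\perp)\le8\|f\|_1/\lambda,\qquad\tau(G)\le3(A+B)\|f\|_1,
\]
and
\[
e\,(k(T)f)\,e\prec e(4A\lambda+G)e\quad\text{for all }k\in\K.
\]
\end{prop}

\begin{proof}
Assume $f\ne0$ and put $f_0=f$. For $l\ge0$, apply Proposition \ref{p:dec} to $f_l$ at level $2^{-l}\lambda$, with $\eta=4^{-l-1}\|f\|_1$, and call the remainder $f_{l+1}$. Thus
\[
f_l=z_l+b_l+(1-P)u_l+f_{l+1},\qquad\|f_l\|_1\le4^{-l}\|f\|_1.
\]
Let $e_l$ be the corresponding projections, and put
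\[
e=\bigwedge_{l\ge0}e_l,\qquad G=\sum_{l\ge0}\Big(A[z_l]+B\sum_s\nu(s)\big[e_l(T_su_l)e_l\big]\Big).
\]
Then $\tau(e^\perp)\le\sum_l4\cdot2^{-l}\|f\|_1/\lambda=8\|f\|_1/\lambda$ and $\tau(G)\le\frac43(A+2B)\|f\|_1$.

Let $k\in\K$. Since $z_l$ is invariant and $b_l$ is bounded,
\[
k(T)z_l\prec A[z_l],\qquad k(T)b_l\prec2^{1-l}A\lambda.
\]
For the third term, the coefficient of $T_{1_S}$ plays no role because $e_lu_le_l=0$. Thus
\begin{align*}
e_l\big(k(T)(1-P)u_l\big)e_l&=\sum_{s\ne1_S}(k-k*\nu)(s)\,e_l(T_su_l)e_l\\
&\prec B\sum_s\nu(s)\big[e_l(T_su_l)e_l\big].
\end{align*}
Compress these three relations by $e$ and sum over $l$. The conclusion follows because $k(T)f_l\to0$ in $L_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{p:major} at level $\lambda/(16A)$, and then Lemma \ref{l:cheb} at level $\lambda/4$ with $c=\lambda/4$. We get a projection $q$ with $\|q(k(T)f)q\|_\infty\le\lambda$ for all $k\in\K$, and
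\[
\tau(q^\perp)\le\big(128A+12(A+B)\big)\|f\|_1/\lambda.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t2}: maximal inequalities}

Here $S=\N_0^d$, and kernels are extended by zero to $\Z^d$. For $m\in\N_0^d$ write $|m|=\max_im_i$ and $m_*=\min_im_i$. The notation $h\le m$ is understood coordinatewise.

\subsection{Construction of the measure}
Let $J$ be $(\alpha,K)$-thin. Let $\K$ consist of the kernels of $M_n$ for $n\in J$ and of $R_r$ for $0\le r<1$. For $\nu\ge0$ on $\N_0^d$ define
\[
\Gamma\nu(m)=\sup_{k\in\K}\sum_h\nu(h)\,|k(m)-k(m-h)|,\qquad m\in\N_0^d.
\]
The operator $\Gamma$ is homogeneous and countably subadditive. When $\nu$ is a probability measure, $|k-k*\nu|\le\Gamma\nu$ for all $k\in\K$. Put
\[
D_j=\{m\in\N_0^d:2^j\le|m|+1<2^{j+1}\},\qquad\|\nu\|_X=\sup_{j\ge0}2^{j(\alpha+d/2)}\|\nu\chi_{D_j}\|_{\ell_2}.
\]
Note that $D_{-1}$ is empty.

\begin{lem}\label{l:gamma}
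For $\nu\ge0$ we have $\|\Gamma\nu\|_X\lesssim K\alpha^{-1}\|\nu\|_X$.
\end{lem}

\begin{proof}
Assume $\|\nu\|_X=1$. By the Cauchy--Schwarz inequality, $\nu(D_j)\lesssim2^{-j\alpha}$. Hence for $x\ge0$,
\begin{equation}\label{tails}
W(x):=\sum_{|h|\ge x}\nu(h)\lesssim\alpha^{-1}(1+x)^{-\alpha},\qquad\sum_{|h|\le x}|h|\nu(h)\lesssim(1+x)^{1-\alpha}.
\end{equation}
Let $H$ be the centered Hardy--Littlewood maximal operator on $\Z^d$, and let $\nu_j=\nu\chi_{D_{j-1}\cup D_j}$. We claim that for $m\in D_j$,
\begin{equation}\label{claim}
\Gamma\nu(m)\lesssim\frac{2^{-jd}}\alpha\Big((1+m_*)^{-\alpha}+\big(1+\dist(|m|,J)\big)^{-\alpha}\Big)+H\nu_j(m).
\end{equation}
We shall use two observations. If $h\not\le m$, then $|h|>m_*$. If $h\le m$ and $|h|>|m|/2$, then $h\in D_{j-1}\cup D_j$.

\emph{Ces\`aro kernels.} Let $k=n^{-d}\chi_{Q_n}$ with $n\in J$. If $m\in Q_n$, then $n\ge2^j$ and only those $h$ with $h\not\le m$ contribute. The sum defining $\Gamma$ is then at most $2^{-jd}W(m_*)$.

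If $m\notin Q_n$, only those $h$ with $m-h\in Q_n$ contribute, and they satisfy $h\le m$ and $|h|>|m|-n\ge0$. For $n\ge|m|/2$ the sum is at most
\[
n^{-d}W(|m|-n)\lesssim2^{-jd}\alpha^{-1}\big(1+\dist(|m|,J)\big)^{-\alpha}.
\]
For $n<|m|/2$ it equals $n^{-d}\sum_{h\in m-Q_n}\nu_j(h)\lesssim H\nu_j(m)$.

\emph{Abel kernels.} Let $k$ be the kernel of $R_r$ and $t=1/(1-r)\ge1$. Then
\[
0\le k(m)\le t^{-d}\mathrm e^{-|m|/t}\lesssim2^{-jd}.
\]
The terms with $h\not\le m$ contribute at most $k(m)W(m_*)$. If $h\le m$ and $|h|\le|m|/2$, then
\[
|k(m)-k(m-h)|\le\frac{d|h|}t\,k(m-h)\le d|h|\,t^{-d-1}\mathrm e^{-|m|/(2t)}\lesssim|h|\,2^{-j(d+1)}.
\]
By \eqref{tails} these terms contribute $\lesssim2^{-j(d+\alpha)}$. The remaining terms contribute at most $k(m)W(|m|/2)+(k*\nu_j)(m)$. Here $k*\nu_j\lesssim H\nu_j$, by the exponential bound on $k$. Since $m_*\le|m|<2^{j+1}$, the claim \eqref{claim} follows.

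For each $x$, the number of $m\in D_j$ with $m_*=x$, or with $|m|=x$, is $\lesssim2^{j(d-1)}$. Using $\alpha\le1/4$ and \eqref{thin}, we obtain
\[
\sum_{m\in D_j}\Big((1+m_*)^{-2\alpha}+\big(1+\dist(|m|,J)\big)^{-2\alpha}\Big)\lesssim K^22^{j(d-2\alpha)}.
\]
Since $H$ is bounded on $\ell_2(\Z^d)$, also $\|H\nu_j\|_{\ell_2}\lesssim2^{-j(\alpha+d/2)}$. Taking the $\ell_2(D_j)$-norm in \eqref{claim} completes the proof.
\end{proof}

\begin{prop}\label{p:nu}
The family $\K$ satisfies \eqref{crit} with $A=1$ and $B\lesssim K/\alpha$.
\end{prop}

\begin{proof}
Let $B_0\lesssim K/\alpha$ be a constant for which $\|\Gamma\nu\|_X\le B_0\|\nu\|_X$ holds for all $\nu\ge0$. Put
\[
\nu^0(m)=(1+|m|)^{-d-\alpha},\qquad\nu=\sum_{l\ge0}(2B_0)^{-l}\,\Gamma^l\nu^0.
\]
Then $\nu>0$ and $\|\nu\|_X<\infty$, so $\nu$ is summable. Countable subadditivity gives $\Gamma\nu\le2B_0\nu$. Normalizing $\nu$ does not affect this inequality.
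\end{proof}

\subsection{Weak type $(1,1)$ estimates}
We need two examples of thin sets.

\begin{lem}\label{l:thin}
\begin{itemize}
\item[(i)] If $J=\{n_l\}$ with $n_{l+1}\ge\kappa n_l$ and $\kappa>1$, then $J$ is $(1/4,K)$-thin with $K$ depending only on $\kappa$.
\item[(ii)] For an integer $N\ge2$ let $J_N=\{a2^l:a\in\N,\ a\le2N,\ l\ge0\}$. Then $J_N$ is $(\alpha,K)$-thin with $\alpha=1/(4\log_2N)$ and $K$ absolute. Moreover, for every $n\ge1$ there is $n'\in J_N$ with $n'\le n\le(1+1/N)n'$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The integers $x<R$ whose nearest point in $J$ exceeds $2R$ contribute at most $R^{1/2}$ to \eqref{thin}. Those whose nearest point is $n_l\le2R$ lie within $\min(n_{l+1},2R)$ of it. They contribute $\lesssim\min(n_{l+1},2R)^{1/2}$. By lacunarity, the sum over $l$ is $\lesssim_\kappa R^{1/2}$.

(ii) Note that $N^{2\alpha}=\sqrt2$. The integers $x<\min(N,R)$ contribute at most $\min(N,R)\le\sqrt2\,R^{1-2\alpha}$. The set $J_N$ contains all multiples of $2^l$ in $[N2^l,N2^{l+1}]$. So this block contributes
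\[
\lesssim N2^{l(1-2\alpha)}=\sqrt2\,(N2^l)^{1-2\alpha}.
\]
Since $1-2\alpha\ge1/2$, the sum over the blocks with $N2^l<R$ is $\lesssim R^{1-2\alpha}$. For the last assertion take $n'=n$ if $n<N$, and $n'=2^l\lfloor n/2^l\rfloor$ if $N2^l\le n<N2^{l+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} (i)]
Combine Proposition \ref{p:nu} with Theorem \ref{t1}. For the Abel means, take $J=\{2^l:l\ge0\}$.
\end{proof}

\subsection{The $L\log L$ estimate}

\begin{proof}[Proof of Theorem \ref{t2} (ii)]
Put $\Phi(t)=t\log(\mathrm e+t)$. We may assume that $\tau(\Phi(|f|/\lambda))<\infty$. Let $N_l=2^{2^l}$, and write $f=\sum_{l\ge0}f_l$ with
\[
f_0=f\chi_{[0,2\lambda]}(|f|),\qquad f_l=f\chi_{(\lambda N_{l-1},\lambda N_l]}(|f|)\quad(l\ge1).
\]
On the spectral interval defining $f_l$ we have $\log_2(|f|/\lambda)>2^{l-1}$. Hence
\begin{equation}\label{levels}
\sum_{l\ge1}2^l\|f_l\|_1/\lambda\lesssim\tau(\Phi(|f|/\lambda)).
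\end{equation}

Fix $l\ge1$ and let $N=N_l^2$. By Lemma \ref{l:thin} and Proposition \ref{p:nu}, the kernels of $(M_n)_{n\in J_N}$ satisfy \eqref{crit} with $A=1$ and $B\lesssim2^l$. Apply Proposition \ref{p:major} to $f_l$ at level $\lambda/l^2$. This gives $e_l$ and $G_l$ with
\[
\tau(e_l^\perp)\le8l^2\|f_l\|_1/\lambda,\qquad\tau(G_l)\lesssim2^l\|f_l\|_1.
\]
Given $n\ge1$, take $n'\in J_N$ as in Lemma \ref{l:thin}. The kernels of $M_n$ and $M_{n'}$ differ in $\ell_1$ by $2(1-(n'/n)^d)\le2d/N$. Thus $\|(M_n-M_{n'})f_l\|_\infty\le2d\lambda/N_l$, and
\[
e_l(M_nf_l)e_l\prec e_l\Big(\frac{4\lambda}{l^2}+\frac{2d\lambda}{N_l}+G_l\Big)e_l\quad\text{for all }n\ge1.
\]

Put $e=\bigwedge_{l\ge1}e_l$ and $G=\sum_{l\ge1}G_l$. Since $\|M_nf_0\|_\infty\le2\lambda$, summation gives $e(M_nf)e\prec e(c_d\lambda+G)e$ for all $n$, with $c_d$ depending only on $d$. By Lemma \ref{l:cheb} and \eqref{levels}, there is a projection $q$ with
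\[
\sup_n\|q(M_nf)q\|_\infty\le2(c_d+1)\lambda,\qquad\tau(q^\perp)\lesssim\tau(\Phi(|f|/\lambda)).
\]
Finally replace $\lambda$ by $\lambda/(2c_d+2)$ and use $\Phi((2c_d+2)t)\lesssim\Phi(t)$.
\end{proof}

\section{Proof of Theorem \ref{t3}: maximal inequality}

In this section, products of elements of $\ell_1(S)$ are convolutions. Inequalities between them are pointwise on $S$.

\subsection{Resolvent kernels}
Let $\pi$ be a probability measure on $S$ with full support, and let $L=\delta-\pi$. For $a>0$ put
\[
\rho_a=(\delta+aL)^{-1}=\int_0^\infty a^{-1}\mathrm e^{-t/a}\exp(-tL)\,dt,\qquad\nu=\frac12\int_1^\infty\rho_\sigma\,\frac{d\sigma}{\sigma^{3/2}}.
\]
Each $\exp(-tL)$, $t>0$, is a probability measure with full support. Hence so are $\rho_a$ and $\nu$.

\begin{lem}\label{l:res}
Let $a\ge1$ and $|m|\le\rho_a$. Then $k=m\rho_a$ satisfies $|k-k\nu|\le224\,\nu$.
\end{lem}

\begin{proof}
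For $a\le c$ we have
\begin{equation}\label{res}
a\rho_a\le c\rho_c,\qquad\rho_a\rho_c\le4\rho_{2c}.
\end{equation}
The first inequality is clear from the integral formula. The second follows from that formula and the estimate
\[
\int_0^t\frac{\mathrm e^{-x/a}\,\mathrm e^{-(t-x)/c}}{ac}\,dx\le\frac{\mathrm e^{-t/(2c)}}{ac}\int_0^\infty\mathrm e^{-x/(2a)}\,dx=\frac2c\,\mathrm e^{-t/(2c)}.
\]

If $\sigma\le a$, we use the identity $\rho_a(\delta-\rho_\sigma)=(\sigma/a)(\delta-\rho_a)\rho_\sigma$. With \eqref{res} it gives
\[
|k(\delta-\rho_\sigma)|\le\frac\sigma a\big(\rho_a\rho_\sigma+\rho_a\rho_a\rho_\sigma\big)\le24\,\frac\sigma a\,\rho_{4a}.
\]
If $\sigma\ge a$, then
\[
|k(\delta-\rho_\sigma)|\le\rho_a\rho_a+\rho_a\rho_a\rho_\sigma\le8\rho_{4a}+16\rho_{4\sigma}.
\]
Integrating against $\frac12\sigma^{-3/2}d\sigma$ over $[1,\infty)$, we get
\[
|k-k\nu|\le32\,a^{-1/2}\rho_{4a}+32\,\nu.
\]
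By the first inequality in \eqref{res},
\[
\nu\ge\frac12\int_{4a}^\infty\frac{4a}\sigma\,\rho_{4a}\,\frac{d\sigma}{\sigma^{3/2}}=\frac16\,a^{-1/2}\rho_{4a}.
\]
The lemma follows.
\end{proof}

\subsection{Choice of the subsequence}

\begin{proof}[Proof of Theorem \ref{t3} (i)]
Let $\omega_0$ be any probability measure with full support. Suppose that $\omega_0,\dots,\omega_{j-1}$ have been chosen, and put
\[
\Lambda_j=\sum_{i<j}2^{j-i-1}(\delta-\omega_i),\qquad\xi_j=2(2\delta+\Lambda_j)^{-1}.
\]
The Neumann series shows that $\xi_j$ is a probability measure. By the Reiter property and dominated convergence, we can take for $\omega_j$ a term of $(\mu_n)$, later than those already used, such that
\begin{equation}\label{choice}
\|\omega_j\Lambda_j\|_{\ell_1},\quad\|\xi_j\omega_j-\omega_j\|_{\ell_1},\quad\max_{1\le i\le j}\|\omega_j\xi_i-\omega_j\|_{\ell_1}\ \le\ 2^{-j}.
\end{equation}
This defines the subsequence, with no reference to a representation. Put
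\[
\pi=\sum_{i\ge0}2^{-i-1}\omega_i,
\]
and let $\rho_a$ and $\nu$ be as above.

Fix $j\ge1$. Write $\xi=\xi_j$, $\rho=\rho_{2^j}$ and $\theta=\sum_{i\ge j}2^{j-i-1}\omega_i$. Then $\theta$ is a probability measure and $\omega_j\le2\theta$. Since $\delta+2^jL=2\delta+\Lambda_j-\theta$, we have
\[
\rho=\sum_{l\ge0}2^{-l-1}\,\xi(\theta\xi)^l.
\]
Put $\widetilde\omega=\xi\omega_j\xi$. The terms $l=1$ and $l=2$ show that $\widetilde\omega\le8\rho$ and $\widetilde\omega\theta\xi\le16\rho$. Therefore
\[
m_j=2\widetilde\omega-\widetilde\omega\theta\xi\quad\text{satisfies}\quad|m_j|\le32\rho,\quad\|m_j\|_{\ell_1}\le3.
\]
By Lemma \ref{l:res}, the kernels $k_j=m_j\rho_{2^j}$ satisfy \eqref{crit} with $A=3$ and $B=32\cdot224$.

It remains to compare $k_j$ with $\omega_j$. By \eqref{choice}, $\|\widetilde\omega-\omega_j\|_{\ell_1}\le2^{1-j}$ and $\|\theta\xi-\theta\|_{\ell_1}\le2^{-j}$. Consequently
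\[
m_j-\omega_j(2\delta+\Lambda_j-\theta)=2(\widetilde\omega-\omega_j)-\omega_j\Lambda_j-(\widetilde\omega-\omega_j)\theta\xi-\omega_j(\theta\xi-\theta)
\]
has norm at most $8\cdot2^{-j}$. Multiplying on the right by $\rho$, we obtain
\[
\|k_j-\omega_j\|_{\ell_1}\le8\cdot2^{-j}.
\]

Now let $f\in L_1$ and $\lambda>0$. Let $e$ and $G$ be given by Proposition \ref{p:major} for the family $(k_j)$, and put
\[
G'=\sum_{j\ge1}\big[(\omega_j-k_j)(T)f\big].
\]
Then $\tau(G')\le8\|f\|_1$, and $e(\omega_j(T)f)e\prec e(12\lambda+G+G')e$ for all $j$. Lemma \ref{l:cheb} and a rescaling of $\lambda$ complete the proof.
\end{proof}

\section{Proof of the individual ergodic theorems}

\begin{defi}\label{d:bau}
A sequence or net $(y_i)$ of $\tau$-measurable operators converges to $y$ \emph{bilaterally almost uniformly} if for every $\varepsilon>0$ there is a projection $q$ with $\tau(q^\perp)\le\varepsilon$ and $\|q(y_i-y)q\|_\infty\to0$.
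\end{defi}

The following form of the Banach principle covers all our cases.

\begin{lem}\label{l:banach}
Let $\Phi(t)=t$ or $\Phi(t)=t\log(\mathrm e+t)$. Let $(k_i)$ be a sequence, or a family indexed by $r\to1$, of probability measures on $S$ with $\|k_i*\delta_s-k_i\|_{\ell_1}\to0$ for all $s$. Suppose that for all $f\in L_1$ and $\lambda>0$ there is a projection $q$ with
\begin{equation}\label{maxphi}
\sup_i\|q(k_i(T)f)q\|_\infty\le\lambda\quad\text{and}\quad\tau(q^\perp)\le C\,\tau(\Phi(|f|/\lambda)).
\end{equation}
Then $k_i(T)f\to Ff$ b.a.u.\ whenever $\tau(\Phi(|f|))<\infty$.
\end{lem}

\begin{proof}
Fix $\eta>0$, and let $\nu$ be a probability measure with full support. Take $N$ so large that $g=f\chi_{[0,N]}(|f|)$ satisfies
\[
C\,\tau(\Phi(|f-g|/\eta))\le\eta,\qquad\|f-g\|_1\le\eta^2.
\]
Decompose $g$ by \eqref{mean}, and split $h_n$ by \eqref{split} at level $\eta$. Since $\Phi(t)\le2t^2$ for $t\ge1$, we can fix $n$ with $C\,\tau(\Phi(|h_n''|/\eta))\le\eta$. As $k_i(T)Fg=Fg$, we have
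\begin{align*}
k_i(T)f-Ff={}&(k_i-k_i*\nu)(T)w_n+k_i(T)h_n'\\
&+k_i(T)h_n''+k_i(T)(f-g)-F(f-g).
\end{align*}
The first term tends to zero in operator norm, because $\|k_i-k_i*\nu\|_{\ell_1}\to0$. The second has norm at most $\eta$. Each of the last three is bounded by $\eta$, uniformly in $i$, after compression by a projection whose complement has trace at most $\eta$. This follows from \eqref{maxphi} for the third and fourth terms, and from Chebyshev's inequality for the fifth. Hence there is a projection $q_\eta$ with
\[
\tau(q_\eta^\perp)\le3\eta,\qquad\limsup_i\|q_\eta(k_i(T)f-Ff)q_\eta\|_\infty\le4\eta.
\]
Given $\varepsilon>0$, the infimum of the $q_\eta$ over $\eta=2^{-l}\varepsilon/3$, $l\ge1$, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} (iii) and Theorem \ref{t3} (ii)]
The Ces\`aro kernels as $n\to\infty$, the Abel kernels as $r\to1$, and the measures $\omega_j$ are asymptotically invariant in the sense of Lemma \ref{l:banach}. The hypothesis \eqref{maxphi} holds with $\Phi(t)=t$ by Theorem \ref{t2} (i) and Theorem \ref{t3} (i). For the full sequence $(M_n)$ it holds with $\Phi(t)=t\log(\mathrm e+t)$ by Theorem \ref{t2} (ii).
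\end{proof}

\begin{rk}\label{rk:open}
We do not know whether the full sequence $(M_n)_{n\ge1}$ is of weak type $(1,1)$, even for $d=1$. Theorem \ref{t1} cannot be applied to it. Indeed, let $k=n^{-1}\chi_{[0,n)}$ and let $\nu$ be a probability measure on $\N_0$ with full support. Then $|k-k*\nu|(n)=n^{-1}\nu(\{1,\dots,n\})\ge\nu(1)/n$, so \eqref{crit} for all $n$ would force $\sum_n\nu(n)=\infty$.
\end{rk}

\end{document}
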